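\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ds}{\diamondsuit}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cum}{cum}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{\bfseries The hyperbolic radial spanning tree\\ at arbitrary intensity and curvature}
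\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Consider the radial spanning tree of a Poisson process with intensity $\gamma$ in the $d$-dimensional hyperbolic space of curvature $-\kk$, and sum a positive power of the edge-lengths over a ball that contains $n$ points on average. Rosen, Schulte, Th\"ale and Trapp proved a central limit theorem with rate $n^{-1/2}$, assuming that $\rho=\kk^{-d/2}\gamma$ is bounded away from zero. We show that the central limit theorem holds without this assumption, but that the rate does not. The error of normal approximation is bounded for all parameters. For small $\rho$ the bound is sharp for every $n\geq1$, in both the Wasserstein and the Kolmogorov distance, and it passes through four regimes. The largest error for given $n$ is asymptotic to an explicit, dimension-free multiple of $1/\log n$. The order of the variance is determined for all parameters as well.
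\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

A stationary Poisson process in Euclidean space looks the same at every intensity, up to a dilation. In hyperbolic space the curvature fixes a unit of length, and sparse processes have a geometry of their own. This has been explored for Poisson--Voronoi percolation \cite{HM} and has led to the ideal Poisson--Voronoi tessellation \cite{DCELU}. Here we study the effect of sparseness on the fluctuations of a random tree.

The radial spanning tree joins each Poisson point to the nearest vertex lying closer to a fixed origin. It goes back to Baccelli and Bordenave \cite{BB}. In Euclidean space, quantitative central limit theorems for sums of powers of its edge-lengths were obtained in \cite{ST} and, for negative powers, in \cite{Tr}. The hyperbolic tree was introduced in \cite{CFT}. Rosen, Schulte, Th\"ale and Trapp \cite{RSTT} proved variance bounds and a central limit theorem with the classical Berry--Esseen rate for its edge-length functionals. Both results require a lower bound on the intensity, measured in units of the curvature. Berry--Esseen bounds in hyperbolic space have since been derived for the nearest neighbour embracing graph \cite{STT} and for general sums of localising scores \cite{TY}. To our knowledge, the radial spanning tree has not been treated without the lower bound on the intensity.

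We remove this hypothesis. The expected number of points alone decides whether there is a central limit theorem. The rate, however, depends on the intensity, and we find its exact order for all small intensities and all windows. In the worst case it is logarithmic.

\medskip

The results are stated in Subsection \ref{sec:results} and discussed in Subsection \ref{sec:comparison}. Sections \ref{sec:geometry} and \ref{sec:poisson} provide the geometric and probabilistic tools, and Section \ref{sec:differences} contains the estimates for difference operators. The four theorems are proved in Sections \ref{sec:variance}--\ref{sec:fixed}.

\subsection{Model and main results}\label{sec:results}

Let $d\geq2$, and let $\HH^d(\kk)$ be the hyperbolic space of curvature $-\kk<0$, with metric $d_\kk$ and a fixed origin $o$. We write $B(x,r)$ for an open ball and $V_\kk(r)$ for its volume. Let $\eta$ be a stationary Poisson process with intensity $\gamma>0$. For $x\neq o$ put
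\[
\ell(x)=\ell(x,\eta):=\min\{d_\kk(x,y):y\in\eta\cup\{o\},\ d_\kk(o,y)<d_\kk(o,x)\}.
\]
The radial spanning tree joins each $x\in\eta$ to the almost surely unique minimiser, which we call the parent of $x$. For $\alpha>0$ and $R>0$ we consider the edge-length functional
\[
\cL^{(\alpha)}_{R,\gamma,\kk}:=\sum_{x\in\eta\cap B(o,R)}\ell(x)^\alpha .
\]
Our results are expressed through
\[
n:=\gamma V_\kk(R),\qquad \rho:=\kk^{-d/2}\gamma,\qquad L:=\log(e+1/\rho).
\]
Multiplying the metric by $\sqrt\kk$ shows, as in \cite[Proposition 6.1]{RSTT}, that
\begin{equation}\label{eq:scaling}
\cL^{(\alpha)}_{R,\gamma,\kk}\overset{d}{=}\kk^{-\alpha/2}\cL^{(\alpha)}_{\sqrt\kk R,\rho,1}\qquad\text{and}\qquad n=\rho V_1(\sqrt\kk R).
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$ and $\alpha$ and may change from line to line. The same holds for the constants implied by $O(\cdot)$, and $f\asymp g$ means $cg\leq f\leq Cg$.

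We begin with the variance. For $\rho$ bounded away from zero and $R\to\infty$, part (a) is contained in \cite[Theorem 1.2 (b)]{RSTT}.

\begin{theorem}[Variance]\label{thm:variance}
Let $\alpha>0$.
\begin{itemize}
\item[(a)] For all $R,\gamma,\kk>0$ with $n\geq1$,
\[
\Var[\cL^{(\alpha)}_{R,\gamma,\kk}]\asymp n\,\kk^{-\alpha}\log^{2\alpha}(1+\rho^{-1/d}).
\]
\item[(b)] As $\rho\to0$, uniformly in $n\geq1$,
\[
\Var[\cL^{(\alpha)}_{R,\gamma,\kk}]=\big(1+O(L^{-1/2})\big)\,n\,\min\Big\{R,\frac{2\log(1/\rho)}{(d-1)\sqrt\kk}\Big\}^{2\alpha}.
\]
\end{itemize}
\end{theorem}

Let $d_W(X,Y)$ be the supremum of $|\E h(X)-\E h(Y)|$ over all $1$-Lipschitz functions $h$, and let $d_K(X,Y):=\sup_t|\PP(X\leq t)-\PP(Y\leq t)|$. Let $N$ be a standard Gaussian random variable. By \eqref{eq:scaling}, the error
\[
\cE_\ds(n,\rho):=d_\ds\Bigg(\frac{\cL^{(\alpha)}_{R,\gamma,\kk}-\E[\cL^{(\alpha)}_{R,\gamma,\kk}]}{\sqrt{\Var[\cL^{(\alpha)}_{R,\gamma,\kk}]}},N\Bigg),\qquad\ds\in\{W,K\},
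\]
depends on $(R,\gamma,\kk)$ only through $(n,\rho)$. Theorem 1.4 of \cite{RSTT} states that $\cE_\ds(n,\rho)\leq C(c_0)n^{-1/2}$ if $\rho\geq c_0$ and $R\geq r_0(c_0)$. Our main result involves the rate
\[
\Delta=\Delta(n,\rho):=\frac1{\sqrt n}+\frac{\min\{1,\rho n\}}{L^2}\log\Big(1+\frac{\min\{n,1/\rho\}}{L\sqrt n}\Big).
\]

\begin{theorem}[Central limit theorem for all parameters]\label{thm:clt}
Let $\alpha>0$ and $\ds\in\{W,K\}$.
\begin{itemize}
\item[(a)] For all $n\geq1$ and all $\rho>0$ one has $\cE_\ds(n,\rho)\leq C\Delta(n,\rho)$.
\item[(b)] There is $\rho_0>0$, depending only on $d$ and $\alpha$, such that $\cE_\ds(n,\rho)\geq c\Delta(n,\rho)$ for all $n\geq1$ and all $\rho\leq\rho_0$.
\end{itemize}
\end{theorem}

Written out, the theorem says that for small $\rho$,
\begin{equation}\label{eq:regimes}
\cE_\ds(n,\rho)\asymp
\begin{cases}
n^{-1/2}, & 1\leq n\leq (L/\rho)^{2/3},\\[2pt]
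\rho n/L, & (L/\rho)^{2/3}\leq n\leq 1/\rho,\\[2pt]
L^{-2}\log\big(e/(\rho L\sqrt n)\big), & 1/\rho\leq n\leq(\rho L)^{-2},\\[2pt]
\rho^{-1}L^{-3}n^{-1/2}, & n\geq(\rho L)^{-2}.
\end{cases}
\end{equation}
In the second regime the error increases with the window. The last line shows that the best constant $C(c_0)$ in \cite[Theorem 1.4]{RSTT} has order $c_0^{-1}\log^{-3}(1/c_0)$ as $c_0\to0$, however $r_0$ is chosen.

Next we identify the worst case, including its constant. Put $c_W:=(2\pi)^{-1/2}$ and $c_K:=(8\pi e)^{-1/2}$.

\begin{theorem}[The uniform rate]\label{thm:uniform}
Let $\alpha>0$ and $\ds\in\{W,K\}$.
\begin{itemize}
\item[(a)] If $\rho\to0$, $\rho n\to\infty$ and $\log n/\log(1/\rho)\to q\in[1,\infty)$, then
\[
\cE_\ds(n,\rho)\log n\to c_\ds\,\alpha^2\,q\,(2-q)_+ .
\]
\item[(b)] As $n\to\infty$,
\[
\sup_{\rho>0}\cE_\ds(n,\rho)\sim\frac{c_\ds\,\alpha^2}{\log n}.
\]
\item[(c)] Along any sequence of parameters $(R,\gamma,\kk)$, the standardised edge-length functional converges in distribution to $N$ if and only if $\gamma V_\kk(R)\to\infty$.
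\end{itemize}
\end{theorem}

It remains to ask whether the lower bound in Theorem \ref{thm:clt} (b) extends to all $\rho$. In general it does not. For fixed $\rho$, however, the rate $n^{-1/2}$ is exact outside a discrete set of intensities.

\begin{theorem}[Fixed intensity]\label{thm:fixed}
For every $\alpha>0$ there is a real-analytic function $\mathfrak s:(0,\infty)\to\R$ such that, for every $\rho>0$,
\[
\lim_{n\to\infty}\sqrt n\,\cE_K(n,\rho)=\frac{|\mathfrak s(\rho)|}{6\sqrt{2\pi}}\qquad\text{and}\qquad\lim_{n\to\infty}\sqrt n\,\cE_W(n,\rho)=\frac{2|\mathfrak s(\rho)|}{3\sqrt{2\pi e}}.
\]
It is negative near $0$, so its zeros are isolated. If $\alpha$ is small enough, it has a zero in $(0,1)$.
\end{theorem}

\subsection{Comparison with the Euclidean case and with earlier bounds}\label{sec:comparison}

In $\R^d$ the law of the standardised functional depends on $n$ alone, and the bound of order $n^{-1/2}$ from \cite{ST} is automatically uniform in the intensity. Informally, the hyperbolic case differs for the following reason. Take $\kk=1$, $\gamma$ small and $n\geq1/\gamma$. Most edge-lengths are within $O(1)$ of $2L/(d-1)$, so most of the variance comes from the number of points. But a vertex at distance $k$ from the boundary of the window has about $\min\{e^{(d-1)k/2},1/\gamma\}$ children, and there are about $ne^{-(d-1)k}$ such vertices. The influence of a single vertex therefore has a truncated power tail with the critical index $2$. If $n=\gamma^{-q}$ with $1<q<2$, a proportion of order $1/L$ of the variance is due to a central region which is empty with high probability. This missing variance is the error in Theorem \ref{thm:uniform}. Heavy tails caused by central vertices also occur in the hyperbolic random geometric graph, see \cite{HOT}.

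The second-order Poincar\'e inequalities for the Kolmogorov distance in \cite[Theorem 1.2]{LPS} and \cite[Theorem 2.1]{TY} contain the integrated fourth moment of the first difference operator of the standardised functional. For $n=\gamma^{-q}$ with $1<q<2$, this term diverges by the estimates in Section \ref{sec:differences}. We use instead Proposition \ref{prop:normal}, which treats the central region separately.

\section{Background material about hyperbolic geometry}\label{sec:geometry}

By \eqref{eq:scaling} we may assume from now on that $\kk=1$, so that $\rho=\gamma$. We write $m:=d-1$, $|x|:=d_1(o,x)$, $V:=V_1$, and $\cH^k$ for the $k$-dimensional Hausdorff measure. A sphere of radius $r$ has area $\omega_d\sinh^m r$, where $\omega_d$ is the area of the unit sphere in $\R^d$. Hence $cr^d\leq V(r)\leq Ce^{mr}$ for all $r>0$, while $V(r)\asymp r^d$ for $r\leq1$ and $V(r)\asymp e^{mr}$ for $r\geq1$.

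Put $S(x,u):=B(x,u)\cap B(o,|x|)$. Up to a null set, the event $\ell(x)>u$ means that $u<|x|$ and that $S(x,u)$ contains no point of $\eta$. Thus
\begin{equation}\label{eq:void}
\PP(\ell(x)>u)=\id\{u<|x|\}\exp\big(-\gamma\cH^d(S(x,u))\big).
\end{equation}
The first inclusion in the next lemma was already used in \cite{RSTT}.

\begin{lemma}\label{lem:lens}
Let $0<u\leq|x|$, and let $p$ be the point of the segment $[o,x]$ at distance $u/2$ from $x$. Then $B(p,u/2)\subseteq S(x,u)\subseteq B(p,u/2+2)$. In particular, $S(x,u)$ has diameter at most $u+4$, and $V(u/2)\leq\cH^d(S(x,u))\leq Ce^{mu/2}$.
\end{lemma}

\begin{proof}
The first inclusion is the triangle inequality. Put $r=|x|$ and $k=u/2$. In the hyperboloid model, $p=(\sinh(k)\,o+\sinh(r-k)\,x)/\sinh r$. For $z\in S(x,u)$ this gives
\[
\cosh d_1(p,z)=\frac{\sinh k\cosh|z|+\sinh(r-k)\cosh d_1(x,z)}{\sinh r}\leq\sinh k\coth r+e^{-k}\cosh(2k)\leq2e^k .
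\]
So $d_1(p,z)\leq k+\log4$.
\end{proof}

For a point $z$ with $|z|=s>0$ let $\cA(r,s,u):=\cH^{d-1}(\partial B(o,r)\cap B(z,u))$. This vanishes unless $|r-s|<u$.

\begin{lemma}\label{lem:caps}
One has $\cA(r,s,u)\leq Ce^{m(u+r-s)/2}$ for all $r,s,u>0$, and $\cA(r,s,u)\geq ce^{m(u+r-s)/2}$ if $r\geq1$ and $|r-s|+1\leq u\leq r+s$. Moreover, there is $\beta=\beta(d)>0$ such that
\[
\cA(r,s,u)\sim\beta e^{m(u+r-s)/2}\qquad\text{as }u-|r-s|\to\infty\text{ and }r+s-u\to\infty .
\]
\end{lemma}

\begin{proof}
For $u>r+s$ the upper bound is trivial, so let $|r-s|<u\leq r+s$. By the law of cosines, a point of $\partial B(o,r)$ whose direction makes the angle $\vartheta$ with that of $z$ belongs to $B(z,u)$ if and only if
\[
\sin^2(\vartheta/2)<t:=\frac{\cosh u-\cosh(r-s)}{\cosh(r+s)-\cosh(r-s)} .
\]
This cap of the unit sphere has area of order $t^{m/2}$, and its area is asymptotic to a constant multiple of $t^{m/2}$ as $t\to0$. We always have $t\leq\cosh u/\cosh(r+s)\leq2e^{u-r-s}$. If $u\geq|r-s|+1$, then $t\geq ce^{u-r-s}$. In the stated limit, $t\sim e^{u-r-s}\to0$ and $r\to\infty$. It remains to multiply by $\sinh^m r$.
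\end{proof}

Part (b) of the following lemma is a classical estimate of Kunze--Stein type.

\begin{lemma}\label{lem:balls}
Let $u>0$.
\begin{itemize}
\item[(a)] For $0<|z|<R$ one has $\cH^d(B(z,u)\cap B(o,R))\leq C\exp\big(\frac m2(u+\min\{u,R-|z|\})\big)$.
\item[(b)] The operator on $L^2(\cH^d)$ with kernel $\id\{d_1(x,z)<u\}$ has norm at most $Cue^{mu/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The volume in (a) is at most $V(u)$, and it equals $\int_0^R\cA(r,|z|,u)\,\dint r\leq Ce^{m(u+R-|z|)/2}$. Part (b) is Schur's test with the function $e^{-m|x|/2}$, because
\[
\int_{|r-s|<u}\cA(r,s,u)e^{-mr/2}\,\dint r\leq Cue^{mu/2}e^{-ms/2}.\qedhere
\]
\end{proof}

\section{Poisson processes and normal approximation}\label{sec:poisson}

\subsection{Background material}

In this section $\eta$ is a Poisson process with a finite intensity measure $\mu$ on a Polish space $\XX$. For a functional $Y=Y(\eta)$ let $D_zY:=Y(\eta+\delta_z)-Y(\eta)$ and $D^2_{y,z}Y:=D_yD_zY$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$ and $\sd(Y):=\|Y-\E Y\|_2$. We use the multivariate Mecke equation \cite[Theorem 4.4]{LP} and three further facts. They hold for square-integrable functionals whose difference operators belong to $L^2(\PP\otimes\mu)$.

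The first is the Poincar\'e inequality $\Var Y\leq\int\E(D_zY)^2\mu(\dint z)$, see \cite[Theorem 18.7]{LP}. The second is its converse \cite[Theorem 1.1]{STr}: for $t\geq0$,
\begin{equation}\label{eq:reverse}
\iint\E(D^2_{y,z}Y)^2\,\dint\mu^2\leq t\int\E(D_zY)^2\,\dint\mu\quad\Longrightarrow\quad\Var Y\geq\frac4{(t+2)^2}\int\E(D_zY)^2\,\dint\mu .
\end{equation}
The third is the covariance identity \cite[Theorem 20.2]{LP}
\begin{equation}\label{eq:cov}
\Cov(Y,Y')=\E\int D_zY'\,Q_z\,\mu(\dint z),\qquad Q_z:=\int_0^1P_sD_zY\,\dint s .
\end{equation}
Here $P_s$ retains each point with probability $s$, adds an independent Poisson process with intensity measure $(1-s)\mu$, and takes the expectation given $\eta$. This operator preserves expectations, contracts every $L^p$-norm and satisfies $D_yP_s=sP_sD_y$, see \cite[Section 20.1]{LP}. Hence
\[
\E Q_z=\E D_zY,\qquad\|Q_z\|_6\leq\|D_zY\|_6,\qquad\|D_yQ_z\|_6\leq\|D^2_{y,z}Y\|_6 .
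\]

\begin{lemma}\label{lem:moments}
Let $f(x,\eta)\geq0$ be non-increasing in $\eta$, and suppose that $\|f(x,\eta)\|_6\leq k(x)$. Then
\[
\Big\|\sum_{x\in\eta}f(x,\eta)\Big\|_6\leq C\big(\|k\|_{L^1(\mu)}+\|k\|_{L^6(\mu)}\big).
\]
\end{lemma}

\begin{proof}
By the Mecke equation, monotonicity and H\"older's inequality, the sixth moment is at most $\sum_\pi\prod_{B\in\pi}\int k^{|B|}\,\dint\mu$, where $\pi$ runs through the partitions of $\{1,\dots,6\}$. For $1\leq p\leq6$ one has $\|k\|_{L^p}\leq\|k\|_{L^1}+\|k\|_{L^6}$.
\end{proof}

\subsection{A bound with an exceptional set}

Let $\E Y=0$ and $\Var Y=1$. Suppose that $a$ and $b$ are bounded measurable functions with
\begin{equation}\label{eq:ab}
\|D_zY\|_6\leq a(z),\qquad\|D_zY(\eta+\delta_y)\|_6\leq a(z),\qquad\|D^2_{y,z}Y\|_6\leq b(y,z),
\end{equation}
and define $\delta\geq0$ by
\[
\delta^2:=\int\Big(\int b(y,z)a(z)\,\mu(\dint z)\Big)^2\mu(\dint y).
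\]
The next proof combines the Malliavin--Stein method of \cite{PSTU,LPS} with Tikhomirov's differential equation for the characteristic function \cite{Tik}.

\begin{prop}\label{prop:normal}
Let $A\subseteq\XX$ be measurable, and assume that $\nu:=\int_A\E[D_zY\,Q_z]\,\mu(\dint z)$ satisfies $|\nu|\leq1/2$. If $\eps\geq\int_{A^c}a^3\,\dint\mu+\int_Aa\,\dint\mu$, then, with an absolute constant $C$,
\[
d_\ds\big(Y,\sqrt{1-\nu}\,N\big)\leq C\Big(\eps+\delta\log\Big(2+\frac{\|a\|_\infty}\eps\Big)\Big),\qquad\ds\in\{W,K\}.
\]
\end{prop}

\begin{proof}
For $u,t\in\R$ put $\psi_u(t):=t-(e^{iut}-1)/(iu)$, with $\psi_0:=0$, and
\[
\Gamma_u:=\int_{A^c}\big(D_zY-\psi_u(D_zY)\big)Q_z\,\mu(\dint z).
\]
For any function $\psi$, and with $D_z^yY:=D_zY(\eta+\delta_y)$,
\[
D_y\big(\psi(D_zY)Q_z\big)=\big(\psi(D^y_zY)-\psi(D_zY)\big)Q_z+\psi(D^y_zY)\,D_yQ_z .
\]
The function $t-\psi_u(t)$ is $1$-Lipschitz, $\psi_u(0)=0$ and $|\psi_u'(t)|\leq\min\{2,|ut|\}$. The inequalities of Poincar\'e, Minkowski and H\"older therefore give
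\begin{equation}\label{eq:Gamma}
\sd(\Gamma_u)\leq2\delta,\qquad\sd(\Gamma_u-\Gamma_0)\leq4\delta\min\{1,|u|\,\|a\|_\infty\},\qquad|\E[\Gamma_u-\Gamma_0]|\leq|u|\eps/2 .
\end{equation}
By \eqref{eq:cov}, $\E\Gamma_0=1-\nu$. We divide $Y$ by $\sqrt{1-\nu}$, which changes $a$, $\delta$ and $\eps$ by bounded factors. Then $\E\Gamma_0=1$, and we have to bound $d_\ds(Y,N)$.

For a test function $h$ let $f$ be the bounded solution of Stein's equation $f'(t)-tf(t)=h(t)-\E h(N)$. By \cite[Lemma 2.4]{CGS}, $f$, $f'$ and $f''$ are bounded by $2$ if $h$ is $1$-Lipschitz, and $|f'|\leq2$ if $0\leq h\leq1$. In the Lipschitz case, \eqref{eq:cov} and a Taylor expansion on $A^c$ yield
\[
|\E[f'(Y)-Yf(Y)]|\leq2\,\E|1-\Gamma_0|+\int_{A^c}a^3\,\dint\mu+4\int_Aa\,\dint\mu\leq4(\delta+\eps).
\]
This settles the Wasserstein distance.

Now let $\varphi(u):=\E e^{iuY}$ and $T:=1/\eps$. From \eqref{eq:cov} we obtain
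\begin{equation}\label{eq:ode}
\varphi'(u)=-u\,\E[e^{iuY}\Gamma_u]+r(u),\qquad|r(u)|\leq2\int_Aa\,\dint\mu .
\end{equation}
Hence $|\varphi'(u)+u\,\E[\Gamma_u]\varphi(u)|\leq2\delta|u|+2\eps$, and $\re\E\Gamma_u\geq1/2$ for $|u|\leq T$. Variation of constants gives, for such $u$,
\[
|\varphi(u)|\leq e^{-u^2/4}+\int_0^{|u|}e^{-(u^2-v^2)/4}(2\delta v+2\eps)\,\dint v\leq e^{-u^2/4}+C(\delta+\eps).
\]
For $e_u(t):=e^{iut}$ we can rewrite \eqref{eq:ode} as
\begin{equation}\label{eq:steinexp}
\E[e_u'(Y)-Ye_u(Y)]=\E[e_u'(Y)(1-\Gamma_0)]+ir(u)+iu\,\E[e^{iuY}(\Gamma_0-\Gamma_u)] .
\end{equation}
Split $\Gamma_0-\Gamma_u$ into its mean and its centred part. By \eqref{eq:Gamma} and the bound on $\varphi$, the last two terms of \eqref{eq:steinexp} are $O(\bar r(|u|))$ for $|u|\leq T$, with the increasing function
\[
\bar r(u):=\eps+\eps(\eps+\delta)u^2+\delta u\min\{1,u\|a\|_\infty\}.
\]
Let $h$ be the convolution of $\id_{(-\infty,x]}$ with the Fej\'er density $t\mapsto\frac1{2\pi}\int_{-T}^T(1-|u|/T)e^{iut}\,\dint u$. The corresponding solution of Stein's equation is
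\begin{align*}
f(t)&=-\int_0^1\E h'\big(st+\sqrt{1-s^2}N\big)\,\dint s\\
&=\frac1{2\pi}\int_{-T}^T\int_0^1\Big(1-\frac{|u|}T\Big)e^{-iux}e^{-(1-s^2)u^2/2}e_{su}(t)\,\dint s\,\dint u .
\end{align*}
We integrate \eqref{eq:steinexp} accordingly and use $\int_0^1e^{-(1-s^2)u^2/2}\,\dint s\leq\min\{1,2/u^2\}$. This gives
\begin{align*}
|\E h(Y)-\E h(N)|&\leq|\E[f'(Y)(1-\Gamma_0)]|+C\int_0^T\min\{1,u^{-2}\}\,\bar r(u)\,\dint u\\
&\leq C\big(\eps+\delta\log(2+T\|a\|_\infty)\big).
\end{align*}
By the smoothing lemma \cite[Section XVI.3, Lemma 1]{Feller}, $d_K(Y,N)$ is at most $C/T$ plus twice the supremum over $x$ of the left-hand side.
\end{proof}

\section{Difference operators of $\cL^{(\alpha)}_{R,\gamma,1}$}\label{sec:differences}

From now on $\XX:=B(o,R)\setminus\{o\}$, the measure $\mu$ is the restriction of $\gamma\cH^d$ to $\XX$, and $\eta$ is restricted to $\XX$. We assume $n=\mu(\XX)\geq1$ and put
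\[
F:=\cL^{(\alpha)}_{R,\gamma,1},\qquad\sigma^2:=\Var F,\qquad\hat F:=(F-\E F)/\sigma .
\]
Since $F\leq R^\alpha\eta(\XX)$, the integrability conditions of Section \ref{sec:poisson} hold. An added point creates one edge and shortens the edges of its children, so
\[
D_zF=\ell(z)^\alpha-G_z,\qquad G_z:=\sum_{x\in\eta,\ |x|>|z|}\big(\ell(x)^\alpha-d_1(x,z)^\alpha\big)_+ .
\]
As $\ell(x,\eta)$ is non-increasing in $\eta$,
\begin{equation}\label{eq:D1}
\max\{|D_zF|,|D_zF(\eta+\delta_y)|\}\leq\ell(y)^\alpha+\ell(z)^\alpha+G_z .
\end{equation}
The second difference of $\ell(x)^\alpha$ equals $(\ell(x)^\alpha-\max\{d_1(x,y),d_1(x,z)\}^\alpha)_+$ if $y,z\in S(x,|x|)$, and it vanishes otherwise. With $T(x,u):=\ell(x)^\alpha\id\{\ell(x)>u\}$ it follows that
\begin{equation}\label{eq:D2}
\begin{split}
|D^2_{y,z}F|&\leq T(y,d_1(y,z))+T(z,d_1(y,z))\\
&\quad+\sum_{x\in\eta}\id\{y,z\in S(x,|x|)\}\,T\big(x,\max\{d_1(x,y),d_1(x,z)\}\big).
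\end{split}
\end{equation}

We distinguish the \emph{sparse case} $\gamma\leq\gamma_0$ from the \emph{dense case} $\gamma>\gamma_0$. Here $\gamma_0=\gamma_0(d,\alpha)$ is small enough for the finitely many requirements that arise in the sparse case, where the constants do not depend on $\gamma_0$. In each case $\lambda$ denotes a typical edge-length.

\subsection{The dense case}

Here $\lambda:=\gamma^{-1/d}$. The following estimates correspond to \cite[Lemmas 8.2 and 8.3]{RSTT}.

\begin{lemma}\label{lem:dense}
In the dense case, $\|\ell(z)^\alpha\|_6+\|G_z\|_6\leq C\lambda^\alpha$. Moreover, $\|D^2_{y,z}F\|_6\leq\lambda^\alpha M(y,z)$ for a symmetric kernel with $M\leq C$ and $\int M(y,z)\,\mu(\dint z)\leq C$.
\end{lemma}

\begin{proof}
By \eqref{eq:void} and Lemma \ref{lem:lens}, $\PP(\ell(x)>\lambda t)\leq e^{-ct^d}$. Hence $\|T(x,u)\|_6\leq C\lambda^\alpha e^{-c(u/\lambda)^d}$. Since $\sinh r\leq re^r$, $\lambda\leq C$ and $d\geq2$,
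\[
\int e^{-c(d_1(x,z)/\lambda)^d}\mu(\dint x)\leq\omega_d\int_0^\infty e^{-ct^d}t^me^{m\lambda t}\,\dint t\leq C .
\]
Lemma \ref{lem:moments} now gives the bound for $G_z$. The maximum in \eqref{eq:D2} is at least $d_1(y,z)/2$, so the same lemma shows that we can take $M(y,z)=Ce^{-c(d_1(y,z)/\lambda)^d}$.
\end{proof}

\subsection{The sparse case}

Here $n\geq1$ forces $e^{mR}\geq c/\gamma$, so $R$ is large and $n\asymp\gamma e^{mR}$. Define
\[
\lambda:=\min\Big\{R,\frac2m\log\frac1\gamma\Big\},\qquad\theta:=\gamma e^{m\lambda/2}\leq1,\qquad H:=\gamma e^{m\lambda}=\frac{\theta^2}\gamma .
\]
Then $\lambda\asymp L$, $\theta^2\asymp\min\{1,\gamma n\}$ and $H\asymp\min\{n,1/\gamma\}$. We may assume $\lambda\geq\max\{6,e^{m/2}\}$. Further let
\[
X:=\frac H{\lambda\sqrt n},\qquad\Delta_1:=\frac{\theta^2}{\lambda^2}\log(1+X),
\]
so that $\Delta\asymp n^{-1/2}+\Delta_1$ and $\Delta_1\leq C/\lambda$. The number of children of a point $z$, and their effect on $\hat F$, will be measured by
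\[
h(z):=\theta\exp\Big(\frac m2\min\{\lambda,R-|z|\}\Big)\in[\theta,H]\qquad\text{and}\qquad w(z):=\frac{h(z)}{\lambda\sqrt n}\leq X .
\]
Finally, put $\XX_0:=\{z:4\leq|z|\leq R-1\}$.

\begin{lemma}\label{lem:weights}
In the sparse case the following hold.
\begin{itemize}
\item[(a)] $\int h^2\,\dint\mu\leq Cn\theta^2\lambda$, $\ \int\min\{w^2,w^3\}\,\dint\mu\leq C\Delta_1$, and $\int\min\{w,w^3\}\,\dint\mu\leq C\theta^2\lambda^{-2}$.
\item[(b)] $\int_{\XX_0}\min\{w^2,w^3\}\,\dint\mu\geq c\Delta_1-Cn^{-1/2}$.
\item[(c)] $\sqrt n\,\Delta_1\geq c\,\theta^3\lambda^{-3}\gamma^{-1/2}$. For each $k>0$ there is $C_k$ with $n^{-1/2}\theta^{1/2}\lambda^k\leq C_k\Delta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<t<X$ define $k_t$ by $\theta e^{mk_t/2}=t\lambda\sqrt n$. Then $w(z)>t$ if and only if $|z|<R-k_t$. Therefore
\[
\mu(w>t)\leq C\theta^2\lambda^{-2}t^{-2}\,\id\{t<X\},\qquad t>0 .
\]
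Integrating this bound gives (a). For the first integral we also use $\theta\leq h\leq\theta e^{m\lambda/2}$.

If $n^{-1/2}\leq t\leq e^{-5m/2}X$, then $1\leq k_t\leq R-5$. The shell $R-k_t-1\leq|z|<R-k_t$ then lies in $\XX_0$, so $\mu(\XX_0\cap\{w>t\})\geq c\theta^2\lambda^{-2}t^{-2}$. Thus the integral in (b) is at least
\[
c\theta^2\lambda^{-2}\Big(\int_0^{e^{-5m/2}X}\min\{1,1/t\}\,\dint t-n^{-1/2}\Big)\geq c\Delta_1-Cn^{-1/2}.
\]

Since $n\geq cH$ and $H\geq c$, we have $\sqrt n\log(1+X)\geq c\min\{\sqrt n,H/\lambda\}\geq c\sqrt H/\lambda$. This is the first claim of (c). The second claim is trivial if $\theta\leq\lambda^{-2k}$. Otherwise $\sqrt n\,\Delta_1\geq c\lambda^{-6k-3}\gamma^{-1/2}\geq\lambda^k/C_k$, because $\lambda\leq\frac2m\log(1/\gamma)$.
\end{proof}

We write $\|M\|_{\rm op}$ for the norm of the integral operator on $L^2(\mu)$ with kernel $M$.

\begin{lemma}\label{lem:sparse}
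In the sparse case the following hold.
\begin{itemize}
\item[(a)] $\|\ell(z)^\alpha\|_{12}\leq C\lambda^\alpha$ and $\int\E(\ell(z)^\alpha-\lambda^\alpha)^2\mu(\dint z)\leq Cn\lambda^{2\alpha-2}$.
\item[(b)] $\E G_z\leq C\lambda^{\alpha-1}h(z)$ and $\|G_z\|_6\leq C\lambda^{\alpha-1}(1+h(z))$. For $z\in\XX_0$ also $\E G_z\geq c\lambda^{\alpha-1}h(z)$.
\item[(c)] $\|D^2_{y,z}F\|_6\leq\lambda^\alpha M(y,z)$ for a bounded symmetric kernel $M$ with
\[
\|M\|_{\rm op}\leq C\theta\lambda^2\qquad\text{and}\qquad\int M(y,z)^2\mu(\dint y)\leq C\lambda^2h(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) We claim that
\begin{equation}\label{eq:tail}
\PP(\ell(x)>\lambda+v)\leq C\exp(-ce^{mv/2}),\qquad v\in\R .
\end{equation}
This is trivial for $v\leq0$. For $v>0$ the probability vanishes if $\lambda=R$. Otherwise $\theta=1$, and we apply \eqref{eq:void} and Lemma \ref{lem:lens}. The same two results give, for $0\leq v<\lambda$,
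\[
\int\PP(\ell(z)\leq\lambda-v)\,\mu(\dint z)\leq\gamma V(\lambda-v)+Cn\theta e^{-mv/2}\leq Cne^{-mv/2}.
\]
Part (a) follows from these tail bounds and the elementary inequality
\begin{equation}\label{eq:power}
|t^\alpha-\lambda^\alpha|\leq C\lambda^{\alpha-1}(1+|t-\lambda|)^{\alpha+1},\qquad t\geq0 .
\end{equation}

(b) For $u\geq0$ we have $(\ell(x)^\alpha-u^\alpha)_+\leq\big((\ell(x)^\alpha-\lambda^\alpha)_++(\lambda^\alpha-u^\alpha)_+\big)\id\{\ell(x)>u\}$. By \eqref{eq:tail}, \eqref{eq:power} and the Cauchy--Schwarz inequality,
\[
\|(\ell(x)^\alpha-u^\alpha)_+\|_6\leq C\lambda^{\alpha-1}\phi(u-\lambda),\qquad\phi(v):=(1+|v|)^{\alpha+1}\exp(-ce^{mv/2}).
\]
Lemma \ref{lem:balls} (a) shows that
\begin{equation}\label{eq:ballh}
\mu(B(z,\lambda+v))\leq Ch(z)(e^{mv/2}+e^{mv}),\qquad v\in\R .
\end{equation}
Summing over annuli of width one, we get $\int\phi(d_1(x,z)-\lambda)^p\mu(\dint x)\leq Ch(z)$ for $p\in\{1,6\}$. The two upper bounds now follow from the Mecke equation and Lemma \ref{lem:moments}.

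For the lower bound let $z\in\XX_0$ and $r:=\min\{R,|z|+\lambda-4\}$, so that $r\geq\max\{\lambda,|z|+1\}$. By Lemma \ref{lem:caps}, the set of $x$ with $r-1<|x|<r$ and $d_1(x,z)<\lambda-2$ has $\mu$-measure at least $c\theta e^{m(r-|z|)/2}\geq ch(z)$. For each such $x$, \eqref{eq:void} and Lemma \ref{lem:lens} give $\PP(\ell(x)>\lambda-1)\geq c$. On this event the summand of $G_z$ is at least $(\lambda-1)^\alpha-(\lambda-2)^\alpha\geq c\lambda^{\alpha-1}$.

(c) For $\tau\geq1$ consider the kernel
\[
K_\tau(x,y):=\exp\big(-\tau^{-1}e^{m(d_1(x,y)-\lambda)/2}\big)=\int_0^\infty e^{-t}\,\id\Big\{d_1(x,y)<\lambda+\frac2m\log(\tau t)\Big\}\,\dint t .
\]
Lemma \ref{lem:balls} (b) and \eqref{eq:ballh} imply
\begin{equation}\label{eq:kernel}
\|K_\tau\|_{\rm op}\leq C\theta\tau(\lambda+\log\tau),\qquad\int K_\tau(x,z)\,\mu(\dint x)\leq C\tau^2h(z).
\end{equation}
By (a) and \eqref{eq:tail} we can fix a constant $\tau$ with $\|T(x,d_1(x,y))\|_6\leq C\lambda^\alpha K_\tau(x,y)^2$. Then \eqref{eq:D2} and Lemma \ref{lem:moments} give $\|D^2_{y,z}F\|_6\leq C\lambda^\alpha(K_\tau(y,z)+J+J^{1/6})$, where
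\[
J:=\int\id\{y,z\in S(x,|x|)\}\min\{K_\tau(x,y),K_\tau(x,z)\}^2\,\mu(\dint x).
\]
Clearly $J\leq K^{(2)}(y,z):=\int K_\tau(y,x)K_\tau(x,z)\,\mu(\dint x)$. On the other hand, Lemma \ref{lem:lens} shows that $\max\{d_1(x,y),d_1(x,z)\}\geq d_1(y,z)-4$ wherever the integrand of $J$ is non-zero. With $\tau':=e^{2m}\tau$ and \eqref{eq:kernel} we get $J\leq CHK_{\tau'}(y,z)$. Since $\lambda\geq6$ and $H\leq e^{m\lambda}$,
\[
J^{1/6}\leq J+J^{1/\lambda}\leq K^{(2)}(y,z)+CK_{\lambda\tau'}(y,z).
\]
We can thus take $M=C(K^{(2)}+K_{\lambda\tau'})$. Both bounds on $M$ follow from \eqref{eq:kernel}, because $K^{(2)}$ is the kernel of the square of the operator $K_\tau$, and because $K_\tau,K_{\lambda\tau'}\leq1$.
\end{proof}

\section{Variance bounds: proof of Theorem \ref{thm:variance}}\label{sec:variance}

In both cases $\lambda\asymp\log(1+\gamma^{-1/d})$. So part (a) amounts to
\begin{equation}\label{eq:sigma}
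\sigma^2\asymp n\lambda^{2\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
In the sparse case, the Poincar\'e inequality and Lemmas \ref{lem:sparse} and \ref{lem:weights} (a) give
\begin{equation}\label{eq:count}
\Var[F-\lambda^\alpha\eta(\XX)]\leq\int\E(D_zF-\lambda^\alpha)^2\mu(\dint z)\leq C\lambda^{2\alpha-2}\int(1+h^2)\,\dint\mu\leq Cn\lambda^{2\alpha-1}.
\end{equation}
Hence $\sigma=\lambda^\alpha\sqrt n\,(1+O(\lambda^{-1/2}))$. This proves (b), and it proves \eqref{eq:sigma} if $\gamma_0$ is small.

In the dense case the upper bound follows from the Poincar\'e inequality and Lemma \ref{lem:dense}. That lemma also gives $\iint\E(D^2_{y,z}F)^2\,\dint\mu^2\leq Cn\lambda^{2\alpha}$. By \eqref{eq:reverse} it remains to show that $\int\E(D_zF)^2\,\dint\mu\geq cn\lambda^{2\alpha}$.

Call $z\in\eta$ a leaf if it has no child. Removing a leaf $z$ lowers $F$ by $\ell(z)^\alpha$. There are at least as many leaves as there are points of $\eta$ with two or more children; let $B_2$ be the number of the latter. For $t\in(0,1)$, the expected number of edges shorter than $t\lambda$ is at most $(n+1)\gamma V(t\lambda)\leq Ct^dn$. By the Mecke equation,
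\[
\int\E(D_zF)^2\mu(\dint z)\geq\E\sum_{z\text{ leaf}}\ell(z)^{2\alpha}\geq(t\lambda)^{2\alpha}(\E B_2-Ct^dn).
\]
Choosing $t$ small, we see that it suffices to prove $\E B_2\geq cn$.

From $n\geq1$ and $\lambda\leq C$ we get $R\geq c\lambda$. So we can choose $r\asymp\lambda$ with $r\leq\min\{1,R/10\}$. The shell $R/2\leq|y|\leq R-2r$ has $\mu$-measure at least $cn$. For $y$ in this shell, let $P$ be the hyperplane through $y$ orthogonal to $[o,y]$, and let $y_+,y_-\in P$ lie at distance $r$ from $y$ in opposite directions. Let $U_\pm$ be the half of $B(y_\pm,r/4)$ that $P$ separates from $o$. With probability at least $c$, the set $\eta\cap B(y,3r)$ consists of one point $x_+\in U_+$ and one point $x_-\in U_-$. In that case $|x_\pm|>|y|$ and $d_1(x_\pm,y)<5r/4$, whereas all other vertices are at distance at least $3r/2$ from $x_\pm$. So both points are children of $y$ in the tree of $\eta+\delta_y$. The Mecke equation gives $\E B_2\geq cn$.
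\end{proof}

\section{Central limit theorem: proof of Theorem \ref{thm:clt}}\label{sec:clt}

We apply Section \ref{sec:poisson} with $Y=\hat F$.

\begin{proof}[Proof of Theorem \ref{thm:clt} (a)]
In the dense case, \eqref{eq:D1}, \eqref{eq:sigma} and Lemma \ref{lem:dense} show that \eqref{eq:ab} holds with $a=Cn^{-1/2}$ and $b=Cn^{-1/2}M$. Then $\delta\leq Cn^{-1/2}$. Proposition \ref{prop:normal} with $A=\emptyset$ and $\eps=Cn^{-1/2}$ gives $\cE_\ds\leq Cn^{-1/2}$.

In the sparse case, Lemma \ref{lem:sparse} allows us to take
\[
a:=C(n^{-1/2}+w)\ \text{ with }C\geq1,\qquad b:=Cn^{-1/2}M,\qquad A:=\{w>1\}.
\]
We keep this choice until the end of Section \ref{sec:uniform}. Lemma \ref{lem:weights} (a) gives $\int a^2\,\dint\mu\leq C$, so
\begin{equation}\label{eq:delta}
\delta\leq\|b\|_{\rm op}\|a\|_{L^2(\mu)}\leq Cn^{-1/2}\theta\lambda^2\leq C\Delta/\lambda^2
\end{equation}
by Lemma \ref{lem:weights} (c). Lemma \ref{lem:weights} (a) also shows that $|\nu|\leq\int_Aa^2\,\dint\mu\leq C\Delta_1\leq1/2$, and that we may take $\eps=C(n^{-1/2}+\min\{\Delta_1,\lambda^{-2}\})$. Then $\|a\|_\infty/\eps\leq C(1+H)$, so the logarithm in Proposition \ref{prop:normal} is at most $C\lambda$. Since $\Delta/\lambda\leq C\eps$, we obtain
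\begin{equation}\label{eq:refined}
d_\ds\big(\hat F,\sqrt{1-\nu}\,N\big)\leq C\big(n^{-1/2}+\min\{\Delta_1,\lambda^{-2}\}\big).
\end{equation}
Finally, $d_\ds(\sqrt{1-\nu}\,N,N)\leq C|\nu|\leq C\Delta_1$.
\end{proof}

For the lower bound we replace $D_z\hat F$ by its mean. Put
\[
g(z):=\E D_z\hat F,\qquad\varsigma(z):=\sd(D_z\hat F),\qquad g_\pm:=\max\{\pm g,0\}.
\]
The cost of this replacement is controlled by the next lemma, which is proved at the end of the section.

\begin{lemma}\label{lem:concentration}
In the sparse case, $\int\varsigma\,a\min\{1,a\}\,\dint\mu\leq C\Delta/\lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:clt} (b)]
Since $\PP(F=0)=e^{-n}$, we have
\begin{equation}\label{eq:atom}
e^{-n}/2\leq\cE_K\leq2\sqrt{\cE_W},
\end{equation}
where the second inequality is the usual comparison of the two distances to $N$. We may therefore assume that $n\geq n_0$ and $\gamma\leq\rho_0$, with a large constant $n_0$ and a small constant $\rho_0\leq\gamma_0$.

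Let $\varphi$ be the characteristic function of $\hat F$. Fix a smooth probability density $\chi$ supported in $[1/2,1]$, and set
\begin{equation}\label{eq:Z}
Z:=\int\chi(u)\big(\varphi'(u)+u\varphi(u)\big)\,\dint u=\int\big(u\chi(u)-\chi'(u)\big)\big(\varphi(u)-e^{-u^2/2}\big)\,\dint u .
\end{equation}
Then $Z=\E\Psi(\hat F)-\E\Psi(N)$ for a fixed Schwartz function $\Psi$. Hence $|Z|\leq C\cE_\ds$ for both distances.

Let $u\in[1/2,1]$. We use \eqref{eq:Gamma} and \eqref{eq:ode} with the empty exceptional set and get
\[
\varphi'(u)+u\varphi(u)=u\varphi(u)\int\E[Q_z\psi_u(D_z\hat F)]\,\mu(\dint z)+O(\delta).
\]
Since $\E Q_z=g(z)$ and $|\psi_u'(t)|\leq\min\{2,|t|\}$, the integrand differs from $g\psi_u(g)$ by at most $2\varsigma a\min\{1,a\}$. Moreover, $\int|g\psi_u(g)|\,\dint\mu\leq C\Delta$ by Lemma \ref{lem:weights} (a), and $|\varphi(u)-e^{-u^2/2}|\leq C\Delta$ by part (a) of the theorem. With \eqref{eq:delta} and Lemma \ref{lem:concentration} this yields
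\[
Z=\int\chi(u)\,ue^{-u^2/2}\int g\psi_u(g)\,\dint\mu\,\dint u+O(\omega),\qquad\omega:=\Delta\,(\lambda^{-1}+n^{-1/2}).
\]

We collect what we know about $g$. By Lemma \ref{lem:sparse} and \eqref{eq:sigma}, we have $g_+\leq Cn^{-1/2}\leq1$ and $g_-\leq Cw$ on $\XX$, and $w\leq C(g_-+n^{-1/2})$ on $\XX_0$. Lemma \ref{lem:weights} therefore gives
\[
\int\min\{g_-^2,g_-^3\}\,\dint\mu\geq c\Delta_1-Cn^{-1/2},\qquad\int\min\{g_-,g_-^3\}\,\dint\mu\leq C\theta^2\lambda^{-2}.
\]
By \eqref{eq:count} and Chebyshev's inequality, $g\geq n^{-1/2}/2$ on a set of measure at least $n/2$. So $\int g_+^3\,\dint\mu\asymp n^{-1/2}$.

Now
\[
t\psi_u(t)=t\Big(t-\frac{\sin(ut)}u\Big)-i\,t\,\frac{1-\cos(ut)}u .
\]
The sum of the real and imaginary parts is at least $c\min\{t^2,|t|^3\}$ for $t\leq0$, and at least $-t^3$ for $t\geq0$. The imaginary part is at most $C\min\{|t|,|t|^3\}$ for $t\leq0$, and at most $-ct^3$ for $0\leq t\leq1$. Consequently,
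\begin{align}
\re Z+\im Z&\geq c\Delta_1-Cn^{-1/2}-C\omega,\label{eq:low1}\\
-\im Z&\geq cn^{-1/2}-C\theta^2\lambda^{-2}-C\omega.\label{eq:low2}
\end{align}

Let $c_1>0$ be a small constant, and suppose first that $\theta^2\lambda^{-2}\leq c_1n^{-1/2}$. Then \eqref{eq:low2} gives $n^{-1/2}\leq C(|Z|+\omega)$, and inserting this into \eqref{eq:low1} gives $\Delta\leq C(|Z|+\omega)$.

In the opposite case, $\sqrt n\,\Delta_1\to\infty$ uniformly as $\gamma\to0$. For $n\geq1/\gamma$ this follows from Lemma \ref{lem:weights} (c). For $n<1/\gamma$ we have $\theta^2\asymp\gamma n$, hence $n\geq c\gamma^{-2/3}$ and $X\asymp\sqrt n/\lambda\to\infty$, while $\sqrt n\,\Delta_1\geq c_1\log(1+X)$. So for small $\rho_0$, \eqref{eq:low1} alone gives $\Delta\leq C(|Z|+\omega)$.

If $n_0$ is large and $\rho_0$ is small, the term $\omega$ can be absorbed into the left-hand side. Thus $\Delta\leq C|Z|\leq C\cE_\ds$.
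\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concentration}]
The Poincar\'e inequality and Lemma \ref{lem:sparse} (c) give $\varsigma\leq Cn^{-1/2}\lambda\sqrt h$. On $\{h>\lambda^6\}$ this is at most $Ca/\lambda$, and $\int a^2\min\{1,a\}\,\dint\mu\leq C\Delta$. On $\{h\leq\lambda^6\}$ we have $a\leq Cn^{-1/2}\lambda^5$. By H\"older's inequality and Lemma \ref{lem:weights} (a) and (c), this set contributes at most
\[
Cn^{-3/2}\lambda^{11}\int\sqrt h\,\dint\mu\leq Cn^{-1/2}\theta^{1/2}\lambda^{12}\leq C\Delta/\lambda .\qedhere
\]
\end{proof}

\section{The uniform rate: proof of Theorem \ref{thm:uniform}}\label{sec:uniform}

Put $\Lambda:=\frac2m\log(1/\gamma)$. We first consider a sequence of parameters with
\begin{equation}\label{eq:sequence}
\gamma\to0,\qquad R-\Lambda\to\zeta\in(-\infty,\infty],\qquad\frac{\log n}L\to q\in[1,\infty).
\end{equation}
Then $\lambda=\Lambda+O(1)$ and $\theta$ is bounded away from zero. Since $\gamma n\asymp e^{m(R-\Lambda)}$, the case $\zeta=\infty$ means that $\gamma n\to\infty$. In this section constants may depend on the sequence.

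\begin{lemma}\label{lem:mean}
Assume \eqref{eq:sequence}. Let $z$ vary along the sequence in such a way that $k:=R-|z|\to\infty$ and $\lambda-k\to\infty$. Then
\[
\E G_z\sim\xi\,\frac{2\alpha}m\,\lambda^{\alpha-1}e^{mk/2},
\]
where $\xi\in(0,1]$ depends only on $d$ and $\zeta$, and $\xi=1$ if $\zeta=\infty$.
\end{lemma}

\begin{proof}
Put $s=|z|$ and note that $s\geq\lambda-k\to\infty$. For $|x|=r$, the set $S(x,u)$ has volume $U(r,u):=\int_0^r\cA(r-y,r,u)\,\dint y$. The Mecke equation and \eqref{eq:void} give
\[
\E G_z=\int_s^R\int_0^r\alpha u^{\alpha-1}e^{-\gamma U(r,u)}\,\gamma\cA(r,s,u)\,\dint u\,\dint r .
\]
The part with $u\leq1$ is $O(\gamma)$, because it requires $r<s+1$, and so it is negligible. In the remaining part we substitute $r=R-t$ and $u=\Lambda+v$. For fixed $t>0$ and $v<\zeta-t$, Lemma \ref{lem:caps} gives
\[
\gamma\cA(r,s,u)\sim\beta e^{m(v+k-t)/2},\qquad\gamma U(r,u)\to\frac{2\beta}me^{mv/2},
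\]
where the second limit uses dominated convergence in $y$. By Lemmas \ref{lem:lens} and \ref{lem:caps}, the integrand divided by $\alpha\lambda^{\alpha-1}e^{mk/2}$ is at most
\[
C(1+|v|)^{|\alpha-1|}e^{m(v-t)/2}\exp(-ce^{mv/2}),
\]
which is integrable over $t>0$ and $v\in\R$. Hence
\[
\frac{\E G_z}{\alpha\lambda^{\alpha-1}e^{mk/2}}\to\int_0^\infty e^{-mt/2}\int_{-\infty}^{\zeta-t}\beta e^{mv/2}\exp\Big(-\frac{2\beta}me^{mv/2}\Big)\,\dint v\,\dint t .
\]
The inner integral equals $1-\exp(-\frac{2\beta}me^{m(\zeta-t)/2})$. It lies in $(0,1]$ and equals $1$ if $\zeta=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $\Phi$ be the distribution function of $N$. As $\nu\to0$,
\[
d_W(\sqrt{1-\nu}\,N,N)\sim\tfrac12|\nu|\,\E|N|=c_W|\nu|,\qquad d_K(\sqrt{1-\nu}\,N,N)\sim\tfrac12|\nu|\sup_t|t\Phi'(t)|=c_K|\nu| .
\]
Assume \eqref{eq:sequence}. By Lemma \ref{lem:concentration}, $|\nu-\int_Ag^2\,\dint\mu|\leq\int_A\varsigma a\,\dint\mu\leq C\Delta/\lambda$. Together with \eqref{eq:refined} this gives
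\[
\cE_\ds=(c_\ds+o(1))\int_Ag^2\,\dint\mu+O(L^{-2}).
\]
We parametrise by the depth $k=R-|z|$. Since $|g|\leq Cw$ on $A$, the points with $k>\lambda-\sqrt\lambda$ contribute $O(\lambda^{-3/2})$ to the integral. The rest of $A$ is given by $k_1<k\leq\lambda-\sqrt\lambda$, where
\[
mk_1=\log(n\lambda^2/\theta^2)=(q+o(1))L\qquad\text{and}\qquad m\lambda=(2+o(1))L .
\]
Lemma \ref{lem:mean} holds uniformly in this range, and there $\E\ell(z)^\alpha=o(\E G_z)$. Since $\sigma\sim\lambda^\alpha\sqrt n$, we get $g(z)^2\sim\xi^2\alpha^2e^{mk}/(nL^2)$. In the same range, the density of $k$ under $\mu$ is asymptotic to $nme^{-mk}$. It follows that $L\int_Ag^2\,\dint\mu\to\xi^2\alpha^2(2-q)_+$, and so
\begin{equation}\label{eq:limit}
\cE_\ds\log n\to c_\ds\,\xi^2\alpha^2q(2-q)_+\leq c_\ds\alpha^2 .
\end{equation}
For $\zeta=\infty$ this is part (a).

The choice $\gamma=(\log n)/n$ in (a) gives the lower bound in (b). For the upper bound take any sequence with $n\to\infty$. After passing to a subsequence, $\gamma n\to0$, or $\log n/L\to\infty$, or \eqref{eq:sequence} holds. In the first case $\log n\leq L$ eventually, so $\Delta\log n\leq n^{-1/2}\log n+C\gamma n\to0$. In the second case $\Delta\leq(1+1/\gamma)n^{-1/2}=n^{-1/2+o(1)}$. In these two cases $\cE_\ds\log n\to0$ by Theorem \ref{thm:clt} (a), and in the third case \eqref{eq:limit} applies. This proves (b).

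Part (c) follows from (b) and from \eqref{eq:atom}, which holds for every $n>0$.
\end{proof}

\section{Fixed intensity: proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

In this section $\gamma$ is fixed, $R$ is large, and constants may also depend on $\gamma$. The proof is an Edgeworth expansion based on two lemmas, whose proofs are given afterwards. The first uses the cumulant method of \cite{BY,ERS}. The second conditions on shielded local configurations, an idea from \cite{AB,PP}. Let $\cum_j$ denote the $j$-th cumulant, and let $\varphi$ be the characteristic function of $\hat F$.

\begin{lemma}\label{lem:cumulants}
For all $j\geq2$ one has $|\cum_j(F)|\leq j^{Cj}n$. The limit $\mathfrak c_j(\gamma):=\lim_{R\to\infty}\cum_j(F)/V(R)$ exists and is real-analytic in $\gamma>0$. If $\alpha$ is small enough, then $\mathfrak c_3(1)>0$.
\end{lemma}

\begin{lemma}\label{lem:decay}
For all $u\in\R$ one has $|\varphi(u)|\leq\exp(-c\min\{u^2,n\})$.
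\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $\kappa_j:=\cum_j(\hat F)$. By Lemma \ref{lem:cumulants} and Theorem \ref{thm:variance}, $|\kappa_j|\leq j^{Cj}n^{1-j/2}$ and $\mathfrak c_2>0$. Hence
\[
\sqrt n\,\kappa_3\to\mathfrak s(\gamma):=\sqrt\gamma\,\mathfrak c_3(\gamma)\,\mathfrak c_2(\gamma)^{-3/2},
\]
and $\mathfrak s$ is real-analytic.

Let $J:=2\lceil\log^3n\rceil$ and $P(u):=\sum_{j=2}^J\kappa_j(iu)^j/j!$. For large $n$ and complex $u$ with $|u|\leq\sqrt J$,
\[
P(u)=-u^2/2-i\kappa_3u^3/6+O(|u|^4/n).
\]
In particular $|e^{P(u)}|\leq e^J$ on this disc. By Cauchy's estimate, the $j$-th Taylor coefficient of $e^P$ has modulus at most $e^JJ^{-j/2}$. For $j\leq J$ this coefficient equals $i^j\E\hat F^j/j!$. We expand $\varphi$ and $e^P$ up to order $J-1$. Since $J$ is even, the remainder for $\varphi$ is at most $|u|^J\E\hat F^J/J!$. For real $|u|\leq\log n$ we obtain $|\varphi(u)-e^{P(u)}|\leq3(e|u|/\sqrt J)^J\leq|u|n^{-2}$, and hence
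\begin{equation}\label{eq:edgeworth}
\big|\varphi(u)-e^{-u^2/2}(1-i\kappa_3u^3/6)\big|\leq Cn^{-1}(u^4+u^6)e^{-u^2/2}+|u|n^{-2}.
\end{equation}
For $\log n<|u|\leq n$ we use Lemma \ref{lem:decay}. Esseen's inequality \cite[Section XVI.3, Lemma 2]{Feller} on $[-n,n]$ then gives
\[
\sup_{t\in\R}\Big|\PP(\hat F\leq t)-\Phi(t)-\frac{\kappa_3}6(1-t^2)\Phi'(t)\Big|\leq\frac Cn .
\]
Since $\E\hat F^4\leq C$, the same difference is also $O(t^{-4})$, so its $L^1$-norm is $O(n^{-3/4})$. The distance $d_W$ is the $L^1$-distance of the distribution functions. The two limits follow, because $(1-t^2)\Phi'(t)$ has supremum norm $(2\pi)^{-1/2}$ and $L^1$-norm $4(2\pi e)^{-1/2}$.

Inserting \eqref{eq:edgeworth} into \eqref{eq:Z} gives $Z=-\frac i2\kappa_3\int\chi(u)u^2e^{-u^2/2}\,\dint u+O(1/n)$. For small $\gamma$ and large $n$, \eqref{eq:low1} and Lemma \ref{lem:weights} (c) show that $\re Z+\im Z\geq cn^{-1/2}$. Thus $\mathfrak s<0$ near $0$. For small $\alpha$ we have $\mathfrak s(1)>0$ by Lemma \ref{lem:cumulants}, so $\mathfrak s$ has a zero in $(0,1)$.
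\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cumulants}]
We write
\[
F=\sum_{x\in\eta}\int_0^\infty\id\{u<|x|,\ \eta(S(x,u))=0\}\,\dint(u^\alpha).
\]
For points $x_1,\dots,x_k$, numbers $u_1,\dots,u_k>0$ and $I\subseteq\{1,\dots,k\}$ put
\[
q_I:=\id\{u_i<|x_i|\text{ and }x_l\notin S(x_i,u_i)\text{ for all }i,l\in I\}\,\exp\Big(-\gamma\cH^d\Big(\bigcup_{i\in I}S(x_i,u_i)\Big)\Big).
\]
Let $q^T:=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{I\in\pi}q_I$, where $\pi$ runs through the partitions of $\{1,\dots,k\}$. Expressing the cumulant through moments and applying the Mecke equation, we find
\begin{equation}\label{eq:cumulant}
\cum_j(F)=\sum_{\{B_1,\dots,B_k\}}\gamma^k\int_{\XX^k}\int_{(0,\infty)^k}q^T\,\prod_{i=1}^k\dint\big(u_i^{\alpha|B_i|}\big)\,\prod_{i=1}^k\cH^d(\dint x_i),
\end{equation}
where the sum is over the partitions of $\{1,\dots,j\}$.

We allow complex $\gamma$ with $\re\gamma>0$ on the right-hand side. Let $u:=\max_iu_i$. By Lemma \ref{lem:lens}, $|q^T|\leq k^{2k}e^{-V(u/2)\re\gamma}$. Join $i$ and $l$ if $d_1(x_i,x_l)<2u$. If this graph is disconnected, then every $q_I$ factorises over the components, and $q^T=0$. If it is connected, it has a spanning tree, so for given $x_1$ the other points range over a set of volume at most $k^kV(2u)^{k-1}$. The image of the measure $\prod_i\dint(u_i^{\alpha|B_i|})$ under the maximum is $\dint(u^{\alpha j})$. Each term of \eqref{eq:cumulant} is therefore bounded in modulus by
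\begin{equation}\label{eq:term}
V(R)\,|\gamma|^kk^{3k}\int_0^\infty V(2u)^{k-1}e^{-V(u/2)\re\gamma}\,\dint(u^{\alpha j}).
\end{equation}
The integral is at most $C^j(1+\int_1^\infty e^{Cju}\exp(-ce^{mu/2})\,\dint u)\leq j^{Cj}$, and there are at most $j^j$ terms. This proves the first claim.

Next we split each integral in \eqref{eq:cumulant} according to which point is farthest from $o$, and let $r$ be its distance from $o$. This gives $\cum_j(F)=\int_0^RV'(r)f_r(\gamma)\,\dint r$. The functions $f_r$ do not depend on $R$. By the estimate above they are holomorphic on $\re\gamma>0$ and locally bounded, uniformly in $r$. We use an isometry to keep the farthest point fixed, and let $o$ tend to an ideal point along a geodesic ray. Differences of distances to $o$ then converge to differences of a Busemann function, whose level sets are null sets. So all $q_I$ converge almost everywhere. By dominated convergence, $f_r$ converges pointwise as $r\to\infty$, and by Vitali's theorem the limit is holomorphic. This limit is $\mathfrak c_j$.

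Finally let $j=3$, $\gamma=1$ and $\alpha\leq1$. The term with $k=1$ contributes at least $\int_0^1e^{-V(1)}\,\dint(u^{3\alpha})=e^{-V(1)}$ to $\mathfrak c_3(1)$. By \eqref{eq:term}, the terms with $k\geq2$ contribute at most $C\alpha$ in modulus, where $C$ depends only on $d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
Choose a maximal set $\mathcal Y\subset\partial B(o,R)$ whose points have mutual distances at least $4$. By Lemma \ref{lem:caps} it has at least $cn$ points. For $y\in\mathcal Y$ let $U_y:=B(y,1/16)\cap\XX$, which has volume at least $V(1/32)$. Take a $1/16$-net of $\Sigma_y:=\partial B(y,1)\cap\overline{B(o,R)}$ consisting of $l$ points, where $l$ depends only on $d$ and repetitions are allowed. Move each of these points by $1/8$ towards $o$, and let $B_1,\dots,B_l$ be the balls of radius $1/16$ around the new points. These balls lie in $B(o,R-1/16)$.

Call $y$ good if $\eta\cap B(y,2)$ consists of one point $z_y\in U_y$ and at most $l$ points in $B_1\cup\dots\cup B_l$, with at least one in each $B_i$. These events are independent, and each has probability at least $c$.

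Let $y$ be good and let $x\in\eta$ satisfy $|x|>|z_y|$. Then $x\notin B(y,2)$. By convexity of balls, the segment $[y,x]$ meets $\Sigma_y$, and the point of intersection is within $1/4$ of some $x'\in\eta\cap B_i$. We have $|x'|<|x|$ and $d_1(x,x')\leq d_1(x,y)-3/4<d_1(x,z_y)$. So $z_y$ is a leaf, wherever it lies in $U_y$. Moreover, $\ell(z_y)\in[3/4,5/4]$ is the distance from $z_y$ to $\eta\cap(B_1\cup\dots\cup B_l)$.

Now condition on the set of good points $y$ and on $\eta$ outside the corresponding sets $U_y$. The points $z_y$ are then independent and uniformly distributed, and $F$ is a constant plus the sum of the independent variables $\ell(z_y)^\alpha$. These take values in a fixed compact interval and have densities bounded by $C$. For such a variable $\Xi$ and any $t,\vartheta\in\R$, the distance from $t\Xi-\vartheta$ to $2\pi\mathbb Z$ is at least $c\min\{|t|,1\}$ with probability at least $1/2$. Hence $|\E e^{it\Xi}|\leq1-c\min\{t^2,1\}$. Averaging over the set of good points gives $|\E e^{itF}|\leq\exp(-cn\min\{t^2,1\})$. It remains to put $t=u/\sigma$ and to use $\sigma^2\asymp n$.
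\end{proof}

\end{document}
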